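\documentclass[aps,twocolumn,amsmath,amssymb]{revtex4}

\begin{document}

\title{Exact recovery of temporal auto-correlations from detrended
fluctuations and its implications for records of human physical activity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Power-law auto-correlations in human physical activity are inferred from
detrended fluctuation analysis (DFA), whose existing theory runs in the
opposite direction, from correlations to fluctuations. We solve the inverse
problem. For every detrending order $k$, we prove that $2k+4$ consecutive
values of the fluctuation function give exactly the $(2k-1)$th difference of
the auto-covariance at the same time scale. For linear detrending, scaling
over a finite range therefore fixes the auto-covariance over that range up
to a constant, whatever happens at other lags. For monotone correlations, a
relative error $\epsilon$ in the scaling law produces an error of order at
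most $\epsilon^{1/5}$ in their decay per octave at long lags, and this
exponent is optimal. Finally, we give a necessary and sufficient spectral
condition for asymptotic DFA scaling at any order. We apply the results to
published exponents for healthy subjects and patients.
\end{abstract}

\maketitle

Spontaneous human movement fluctuates on time scales from seconds to hours,
and the organization of these fluctuations carries information about health.
Amaral {\it et al.}~\cite{Amaral} applied detrended fluctuation analysis
(DFA) \cite{Peng} to body acceleration and found fluctuation functions
$F(n)\propto n^{\alpha}$ for boxes of $16\le n\le200$ samples. The daytime
exponent was $1.08$ under regular daily routine (RDR), $0.85$ under a
constant routine (CR), and $0.93$ in patients with multiple chemical
sensitivities (MCS). They concluded that activity has power-law decaying
auto-correlations which change with protocol and disease. Similar scaling
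has since been reported over longer times and in dementia \cite{Hu}.

Such conclusions require a passage from $F(n)$ to the auto-covariance
$C(d)$. What has been established is the reverse passage. $F^2(n)$ is a
weighted integral of the spectrum \cite{Heneghan,Kiyono} and a weighted sum
of $C(d)$ over {\it all\/} lags $d<n$ \cite{Holl,Lovsletten}, and scaling
processes have scaling fluctuation functions \cite{Taqqu,Holl,Lovsletten}.
Because all shorter lags contribute, a fitted slope mixes short-range and
long-range effects, and this has been a lasting objection to the method
\cite{Maraun,Terrier}. A converse theorem is known for sums that are not
detrended \cite{DU}. We know of none for DFA, nor of an explicit inverse
\cite{note-earlier}.

In this Letter, we prove (i) an exact and local inversion formula for DFA of
any order, (ii) a version with explicit error bars that needs only six box
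sizes, (iii) a necessary and sufficient condition for asymptotic scaling,
and (iv) the optimal rate at which an approximate power law over a finite
range determines the correlations. We analyze no new recordings. Our results
establish what the reported scaling implies about activity, and how
accurately it must hold for the implication to be drawn.

We consider a signal $x_i$ with running sum $y_i$. In a box of $n$ points,
one fits a polynomial of degree $k\ge1$ to $y$ by least squares. We denote
by $R(n)=nF^2(n)$ the ensemble mean of the sum of squared residuals
\cite{note-record}. Our only standing assumption is that the $k$th
differences $z=\Delta^kx$ have finite, time-independent second moments,
\begin{equation}
Z(j)\equiv\langle z_iz_{i+j}\rangle=\int_{[0,\pi]}\cos(j\omega)\,\mu(d\omega),
\end{equation}
where $\mu$ is a finite positive measure. We write $v=2\sin(\omega/2)$ and
define, for $t=\frac12,\frac32,\dots$,
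\begin{equation}
G(t)=\frac12\sum_{|j|<t}Z(j)=\int\frac{\sin t\omega}{v}\,\mu(d\omega).
\label{e.G}
\end{equation}
Let $\delta f(t)=f(t+\frac12)-f(t-\frac12)$. If $x$ is stationary, then
$Z=(-\delta^2)^kC$ and so $G=(-1)^k\delta^{2k-1}C$. In particular,
\begin{equation}
G(d+\tfrac12)=C(d)-C(d+1)\qquad(k=1).
\label{e.drop}
\end{equation}
If only the increments of $x$ are stationary, Eq.~(\ref{e.drop}) holds with
the convention $C(d)=-\frac12\langle(x_{i+d}-x_i)^2\rangle$.

To state the inversion formula, we introduce the operators
\begin{align}
D_qf(t)&=\frac{(t+\frac q2)f(t+\frac12)-(t-\frac q2)f(t-\frac12)}{t},\\
\mathcal L&=\frac{t}{2k+2}\,(D_2D_3\cdots D_{k+2})(D_kD_{k+1}\cdots D_{2k+1}).
\end{align}

(i) {\it For every $k\ge1$ and every half-integer $t\ge k+\frac52$,
\begin{equation}
G(t)=\mathcal L R(t).
\label{e.inv}
\end{equation}
The right-hand side involves only the $2k+4$ box sizes with
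$|n-t|\le k+\frac32$.}

We first obtain the frequency response of DFA in closed form. Let
$\rho(n,\omega)$ be the squared norm of the residual of $y_j=e^{i\omega j}$.
The residual of any $y$ depends linearly on $\Delta^{k+1}y$, which is $z$ up
to a shift. For the exponential, $|\Delta^{k+1}y|=v^{k+1}$. Hence
\begin{equation}
R(n)=\int\rho(n,\omega)\,v^{-2k-2}\,\mu(d\omega),
\label{e.R}
\end{equation}
with the integrand defined at $\omega=0$ by continuity. We claim that
\begin{equation}
\rho(n,\omega)=\sum_{r>k}(-1)^{r+1}m_k(r)\,B_r\,v^{2r},
\label{e.rho}
\end{equation}
where
\begin{equation}
B_r=\binom{n+r}{2r+1},\quad
m_k(s)=\frac{k+1}{k+1+s}\prod_{j=1}^k\frac{j-s}{j+s}.
\end{equation}
The sum is finite because $B_r=0$ for $r\ge n$. Both sides of
Eq.~(\ref{e.rho}) vanish for $n\le k+1$, so let $n>k+1$.

The discrete Chebyshev polynomials, orthogonal on $j=0,\dots,n-1$, are
$\Delta^lf_l$ with $f_l(j)=\binom jl\binom{n-1+l-j}{l}$. Their squared norms
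are $\binom{2l}{l}B_l$ \cite{Szego}. Since $f_l$ vanishes for $0\le j<l$ and
for $n\le j<n+l$, summation by parts gives
\begin{equation*}
\Big|\sum_{j=0}^{n-1}e^{i\omega j}\Delta^lf_l(j)\Big|
=v^l\Big|\sum_{j=l}^{n-1}f_l(j)e^{i\omega j}\Big|.
\end{equation*}
Up to a phase, the last sum is the Gegenbauer polynomial
$C^{(l+1)}_{n-1-l}(\cos\frac\omega2)$, whose square is given by Clausen's
formula \cite{note-Clausen}. The squared projection of $y$ on the $l$th
polynomial is therefore
\begin{multline}
\frac{B_l\,v^{2l}}{\binom{2l}{l}}\;
{}_3F_2\!\left(\begin{matrix}l+1-n,\ l+1+n,\ l+1\\
2l+2,\ l+\frac32\end{matrix};\frac{v^2}{4}\right)\\
=\sum_{r\ge l}\frac{(-1)^l(2l+1)\,r!^2}{(r-l)!\,(r+l+1)!}\,B_r\,(-v^2)^r.
\label{e.proj}
\end{multline}
Here we used $4^j(l+1)_j(l+\frac32)_j=(2l+2)_{2j}$ with $j=r-l$. The
fraction in the last line equals $m_0(r)$ for $l=0$. For $l\ge1$ it equals
\begin{equation*}
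m_l(r)-m_{l-1}(r)=\frac{-(2l+1)\,r}{(l+r)(l+r+1)}
\prod_{j=1}^{l-1}\frac{j-r}{j+r},
\end{equation*}
which vanishes for integers $0\le r<l$. The sum of Eq.~(\ref{e.proj}) over
$l\le k$ thus telescopes to $\sum_{r\ge0}m_k(r)B_r(-v^2)^r$. Its $r=0$ term
is $n=\|y\|^2$, and its terms $1\le r\le k$ are zero. Subtracting it from
$n$ gives Eq.~(\ref{e.rho}).

Next we apply $\mathcal L$. The central factorials
\begin{equation*}
t^{[p]}=\Gamma\big(t+\tfrac{1+p}2\big)\big/\Gamma\big(t+\tfrac{1-p}2\big)
\end{equation*}
obey $(t\pm\frac12)^{[p]}=(t\pm\frac p2)\,t^{[p-1]}$, and hence
$D_qt^{[p]}=(p+q)\,t^{[p-1]}$. Using this rule $2k+3$ times, we find
\begin{align}
\mathcal L\,t^{[2s+1]}&=b_k(s)\,t\;t^{[2s-2k-2]},\label{e.eig}\\
b_k(s)&=\frac{1}{2k+2}\prod_{j=0}^{k+1}(2s+2j)\prod_{j=0}^{k}(2s+1-2j).
\nonumber
\end{align}
Now $B_r=n^{[2r+1]}/(2r+1)!$, and for $r>k$
\begin{equation*}
b_k(r)\,m_k(r)=(-1)^k\,(2r+1)!/(2r-2k-1)!.
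\end{equation*}
With $j=r-k-1$, it follows that
\begin{equation*}
\frac{\mathcal L\rho}{v^{2k+2}}
=\sum_{j\ge0}\frac{t\;t^{[2j]}}{(2j+1)!}(-v^2)^j=\frac{\sin t\omega}{v}.
\end{equation*}
The last step is the classical expansion of the sine of an odd multiple of
$\omega/2$ in powers of $\sin(\omega/2)$. Integration against $\mu$ proves
(i).

We now turn to power laws. By the binomial series, $D_qt^p$ equals
$(p+q)t^{p-1}$ plus a convergent series in $t^{p-3},t^{p-5},\dots$. So the
function $G_0=\mathcal L(An^{2\alpha+1})$ satisfies
\begin{equation}
G_0(t)=A\,b_k(\alpha)\,t^{2\alpha-2k-1}+O(At^{2\alpha-2k-3}).
\label{e.G0}
\end{equation}
Take $k=1$, and suppose that $F^2(n)=An^{2\alpha}$ for $16\le n\le200$, with
$\frac12<\alpha<\frac32$ \cite{note-data}. Then $G=G_0$ {\it exactly\/} for
$18<t<198$. Summing Eq.~(\ref{e.drop}), we obtain for $18\le d\le198$
\begin{equation}
C(d)={\rm const}+\frac{A\,b_1(\alpha)}{2-2\alpha}\,d^{\,2\alpha-2}
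+O(Ad^{\,2\alpha-4}),
\label{e.C}
\end{equation}
where $b_1(\alpha)=2\alpha(\alpha+1)(\alpha+2)(4\alpha^2-1)$. For $\alpha=1$
the middle term is $-36A\ln d$. The constant cannot be found by DFA, since a
random offset of $x$ changes it and leaves $F$ unchanged.

For the 8~s samples of Ref.~\cite{Amaral}, these lags run from 2.4 to 26
minutes. Nothing is assumed about the form of the correlations at shorter or
longer lags. Table~\ref{t.groups} lists the resulting laws. Four groups have
a decaying power law on top of a constant. For daytime RDR one finds instead
$C(d)\approx{\rm const}-317A\,d^{\,0.16}$, so the covariance loses more in
each successive octave. This makes precise, over a finite range, the
familiar remark that $\alpha>1$ does not describe a decaying power law
\cite{Peng}.

\begin{table}[t]
\caption{Consequences of the exponents $\alpha$ of
Ref.~\protect\cite{Amaral} for linear detrending. The columns $2\alpha-2$
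and $b_1$ specify the auto-covariance in Eq.~(\ref{e.C}). The factor
$\kappa$ is Eq.~(\ref{e.kappa}) evaluated for the box sizes 16, 20, 30, 50,
100 and 200.}
\begin{tabular}{l|cccc}
\textbf{Group}&$\alpha$&$2\alpha-2$&$b_1(\alpha)$&$\kappa$\\
\hline\hline
CR diurnal&0.85&$-0.30$&16.9&19.3\\
RDR diurnal&1.08&$+0.16$&50.7&7.8\\
MCS diurnal&0.93&$-0.14$&25.9&13.5\\
\hline
CR nocturnal&0.89&$-0.22$&21.1&16.0\\
RDR nocturnal&0.95&$-0.10$&28.5&12.4
\end{tabular}
\label{t.groups}
\end{table}

Measured fluctuation functions are not exact, and differences between
adjacent box sizes amplify their errors. For $k=1$, we therefore extend
Eq.~(\ref{e.inv}) to any six sizes $2\le n_0<\dots<n_5$. Let
\begin{equation}
c_i=n_i^2(n_i^2-1)\,
\frac{\prod_{j\ne i}(n_j+1)-\prod_{j\ne i}(n_j-1)}{\prod_{j\ne i}(n_i-n_j)}.
\label{e.c}
\end{equation}

(ii) {\it There are weights $W(t)\ge0$, not all zero and independent of the
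signal, such that
\begin{equation}
\Lambda\equiv\sum_{i=0}^5c_iF^2(n_i)=\sum_{n_0+2<t<n_5-2}W(t)\,G(t).
\label{e.six}
\end{equation}
If the six values $F^2(n_i)$ match $An_i^{2\alpha}$ to relative error
$\epsilon$, then $\sum WG$ matches $\sum WG_0$ to relative error
$\kappa\epsilon$, where}
\begin{equation}
\kappa=\sum_i|c_i|\,n_i^{2\alpha}\Big/\Big|\sum_ic_i\,n_i^{2\alpha}\Big|.
\label{e.kappa}
\end{equation}

To prove this, regard $R$ as an arbitrary sequence on $[n_0,n_5]$. The
equation $\mathcal LR=G$ is a fifth-order recurrence with positive leading
coefficient. Thus $\mathcal L$ is onto and has a five-dimensional kernel. By
Eq.~(\ref{e.eig}), the kernel is spanned by $n^{[p]}$ with $p=2,1,0,-1,-3$.
Equivalently, it consists of the sequences $P(n)/(n^3-n)$ with $\deg P\le5$
and $P(1)=P(-1)$.

If $P$ is the polynomial of degree at most five that interpolates
$(n^3-n)R(n)$ at the $n_i$, Lagrange's formula gives $\Lambda=P(1)-P(-1)$.
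So $\Lambda$ vanishes on the kernel, and Eq.~(\ref{e.six}) holds for some
$W$. Conversely, if $\Lambda=0$, we can subtract an element of the kernel to
make $R$ vanish at all six $n_i$.

The sign of $W$ then follows from a discrete form of P\'olya's mean-value
argument \cite{Polya}. We have $D_qf=\delta(t^{[q]}f)/(t\,t^{[q-1]})$, and
the factors multiplying $f$ and dividing the difference are positive on our
range. Suppose that $f$ is alternately $\le0,\ \ge0,\dots$ at $m+1$ points,
read from right to left. Then $D_qf$ has the same pattern at $m$ points
between them. Starting from the six zeros of $R$, five steps produce a point
where $G\le0$. Hence $\sum WG\ne0$ for every strictly positive $G$, so $W$
cannot take both signs. The value $R(n_5)$ enters only $G(n_5-\frac52)$, and
$c_5>0$, so $W\ge0$. Finally, Eq.~(\ref{e.six}) applied to
$R=An^{2\alpha+1}$ gives $\sum WG_0=A\sum_ic_in_i^{2\alpha}$, and the
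triangle inequality completes the proof.

For the sizes 16, 20, 30, 50, 100 and 200, Eq.~(\ref{e.c}) gives
$10^{-5}c_i\approx-3.152$, $11.610$, $-22.946$, $25.252$, $-13.968$ and
$3.204$. The sum $\sum_ic_in_i^{2\alpha}$ is positive for all exponents in
Table~\ref{t.groups}, so $\epsilon<1/\kappa$ forces $\Lambda>0$. An accuracy
in $F^2$ of 12\% for daytime RDR, 7\% for MCS, or 5\% for daytime CR thus
excludes {\it every\/} process whose correlations vanish from lag 18 on. It
does not by itself exclude, for example, an exponential tail.

We next ask what scaling at arbitrarily large $n$ means, for any $k$. We
write $\simeq$ when the ratio of two sides tends to one, and set
\begin{equation}
I(s)=\frac{\pi\,m_k(s)}{2\,\Gamma(2s+2)\sin\pi s}.
\label{e.I}
\end{equation}
The zeros of $m_k$ cancel those of the sine at $s=1,\dots,k$. So $I$ is
analytic and has no zeros in the strip $0<{\rm Re}\,s<k+1$.

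(iii) {\it Let $A>0$, $0<\alpha<k+1$ and $\beta=2k+2-2\alpha$. Then
$F^2(n)\simeq An^{2\alpha}$ as $n\to\infty$ if and only if}
\begin{equation}
\mu([0,\omega])\simeq\frac{A\,\omega^{\beta}}{\beta\,I(\alpha)}
\qquad(\omega\to0).
\label{e.taub}
\end{equation}

Let $K(w)$ be the squared distance in $L^2(0,1)$ from $e^{iwu}$ to the
polynomials in $u$ of degree at most $k$. It is positive for $w>0$ and tends
to 1 at infinity. It is also the limit of $\rho/n$ when $n\to\infty$ and
$nv\to w$. Since $|m_k(r)|\le1$ and $0\le B_r\le n^{2r+1}/(2r+1)!$, we may
pass to the limit in Eq.~(\ref{e.rho}) \cite{note-Kiyono}:
\begin{equation}
K(w)=\sum_{r>k}(-1)^{r+1}\frac{m_k(r)\,w^{2r}}{(2r+1)!}.
\label{e.K}
\end{equation}

Moreover, $\rho(n,\omega)/[nK(\lambda v)]\to1$ uniformly in $\omega$ and in
$|\lambda-n|\le1$. It suffices to check this along sequences with
$nv\to w\in[0,\infty]$. For finite $w$, divide both series by $(nv)^{2k+2}$
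and use the same domination. For $w=\infty$, note that the orthonormal
polynomials of degree at most $k$ have maximum and total variation
$O(n^{-1/2})$. Abel summation then gives $\rho/n=1-O((nv)^{-2})$. By
Eq.~(\ref{e.R}), $F^2(n)\simeq An^{2\alpha}$ is thus equivalent to
\begin{equation}
\lambda^{-2\alpha}\int K(\lambda v)\,v^{-2k-2}\,\mu(d\omega)\to A
\qquad(\lambda\to\infty).
\label{e.conv}
\end{equation}
An atom of $\mu$ at zero contradicts both (\ref{e.taub}) and (\ref{e.conv}),
so we may assume there is none.

The projection on polynomials has a polynomial kernel whose integral over
the unit square is one. Hence $K(w)=\int_0^1Q(u)(1-\cos wu)\,du$ for some
polynomial $Q$. Comparison with Eq.~(\ref{e.K}) gives
\begin{equation*}
\int_0^1Q(u)\,u^{2s}\,du=\frac{m_k(s)}{2s+1}
\end{equation*}
for all positive integers $s$. Both sides are rational in $s$, so they agree
whenever ${\rm Re}\,s>0$. For $0<{\rm Re}\,s<1$ one has
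\begin{equation*}
\int_0^\infty\frac{1-\cos w}{w^{2s+1}}\,dw=\frac{\pi}{2\Gamma(2s+1)\sin\pi s}.
\end{equation*}
Therefore $\int_0^\infty K(w)w^{-2s-1}dw=I(s)$, first for these $s$ and
then, by analytic continuation, in the whole strip.

The left side of (\ref{e.conv}) is the convolution $(J*\sigma)(\ln\lambda)$.
Here $J(\xi)=e^{-2\alpha\xi}K(e^\xi)$, and $\sigma$ is the measure
$v^{-\beta}\mu$ expressed in the variable $-\ln v$. The kernel $J$ is
positive and continuous, and it decays exponentially in both directions. Its
Fourier transform $I(\alpha+i\tau/2)$ never vanishes.

If (\ref{e.conv}) holds, the positivity of $J$ bounds the mass of $\sigma$
on unit intervals, and Wiener's Tauberian theorem applies
\cite{note-Wiener}. Applying it to continuous upper and lower approximations
of $e^{\beta\xi}{\bf 1}_{\xi\le0}$ gives
$\lambda^\beta\mu\{v\le1/\lambda\}\to A/[\beta I(\alpha)]$, which is
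(\ref{e.taub}). Conversely, under (\ref{e.taub}) the translates of $\sigma$
have bounded mass on unit intervals and converge on bounded intervals to
$A/I(\alpha)$ times Lebesgue measure. This gives (\ref{e.conv}) and proves
(iii).

In particular, let $x$ be stationary with $C$ decreasing to zero, and let
$\frac12<\alpha<1$. Then, at any order, $F^2(n)\simeq An^{2\alpha}$ implies
\cite{note-monotone}
\begin{equation}
C(d)\simeq\frac{2\alpha(4\alpha^2-1)}{m_k(\alpha)}\,A\,d^{\,2\alpha-2}.
\label{e.Casym}
\end{equation}
Some regularity of $C$ is needed here. Adding $\pm(-1)^i$ to $x_i$, with one
independent random sign, changes $F^2$ by a bounded amount but adds $(-1)^d$
to $C$.

Real records obey a power law only approximately and over a finite range.
Our last result covers this case for $k=1$.

(iv) {\it Let $\frac12<\alpha<\frac32$, $0\le\epsilon\le1$, and let $d\ge10$
be an integer. Suppose that on $[d/2,3d]$ the function $C$ is non-increasing
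and $|F^2(n)/(An^{2\alpha})-1|\le\epsilon$. Then
\begin{equation}
\frac{C(d)-C(2d)}{A\,b_1(\alpha)\int_d^{2d}s^{2\alpha-3}ds}
=1+O\big(\epsilon^{1/5}+d^{-1}\big),
\label{e.stab}
\end{equation}
with a constant that depends only on $\alpha$. For each $\alpha$, the
exponent $1/5$ cannot be increased.}

Let $1/d\le h\le1/4$. Choose smooth functions
$0\le\phi_-\le{\bf 1}_{[1,2]}\le\phi_+\le1$ that differ from the indicator
only on ramps of width $h$ next to 1 and 2, with $j$th derivatives
$O(h^{-j})$. Since $G\ge0$ on their supports, $C(d)-C(2d)$ lies between the
two sums $\sum_t\phi_\pm(t/d)G(t)$. With $G_0$ in place of $G$,
Eq.~(\ref{e.G0}) shows that each sum equals the denominator in
Eq.~(\ref{e.stab}) times $1+O(h)$.

We bound the contribution of $G-G_0=\mathcal L(R-An^{2\alpha+1})$ by moving
$\mathcal L$ onto $\phi_\pm$. The adjoint of $D_q$ is
\begin{equation*}
D_q^*f(n)=-\delta f(n)+\frac q2\left[\frac{f(n-\frac12)}{n-\frac12}
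+\frac{f(n+\frac12)}{n+\frac12}\right].
\end{equation*}
Each application costs either one derivative or a factor $O(1/d)$. Five of
them, applied to $t\phi_\pm(t/d)$, give a sequence supported in $[d/2,3d]$.
It is $O(d^{-4}h^{-5})$ at the $O(hd)$ integers on or next to the ramps, and
$O(d^{-4})$ elsewhere. As $R-An^{2\alpha+1}=O(\epsilon Ad^{2\alpha+1})$
there, the contribution is $O(\epsilon h^{-4}Ad^{2\alpha-2})$. The total
relative error is $O(h+\epsilon h^{-4})$, and the choice
$h=\min(\frac14,\epsilon^{1/5}+d^{-1})$ proves Eq.~(\ref{e.stab}).

To prove optimality, we start from the fractionally differenced process
\cite{Hosking} with $\mu(d\omega)=v^{3-2\alpha}d\omega/\pi$. By (iii), it
has $F^2\simeq An^{2\alpha}$ for some $A>0$. Equation~(\ref{e.G}) is a
standard integral \cite{note-integral}, equal to
\begin{equation*}
G(t)=-\frac{\Gamma(3-2\alpha)\cos\pi\alpha}{\pi}\,
\frac{\Gamma(t+\alpha-1)}{\Gamma(t+2-\alpha)}.
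\end{equation*}
This is positive and of order $t^{2\alpha-3}$. By the bound just proved, the
ratio in Eq.~(\ref{e.stab}) tends to one as $d\to\infty$.

Now fix a small $\epsilon>0$, put $h=\epsilon^{1/5}$, and take $d$ large.
Let $\psi$ be smooth and supported in $(-1,1)$, with $\psi^{(4)}(0)\ne0$.
For a constant $\eta>0$, define
\begin{equation*}
R_1(n)=\eta\,h^5d^{2\alpha+1}\,\psi\Big(\frac{n-d}{hd}\Big),\qquad
G_1=\mathcal LR_1.
\end{equation*}
Then $G_1$ vanishes for $|t-d|>hd+3$, and otherwise
\begin{equation}
G_1(t)=\frac\eta4\,d^{2\alpha-3}
\Big[\psi^{(5)}\Big(\frac{t-d}{hd}\Big)+O(h)\Big].
\label{e.G1}
\end{equation}
Its maximum and total variation are $O(\eta d^{2\alpha-3})$, uniformly in
$h$.

The functions $\sin t\omega$ are orthogonal on $[0,\pi]$. Adding the density
$(2v/\pi)\sum_tG_1(t)\sin t\omega$ to $\mu$ therefore adds $G_1$ to $G$. By
Abel summation and the bound $|\sin t\omega|\le t\omega$,
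\begin{equation*}
\sum_tG_1(t)\sin t\omega
=O\Big(\eta\,d^{2\alpha-2}\min\Big\{d\omega,\frac1{d\omega}\Big\}\Big),
\end{equation*}
which is $O(\eta\,\omega^{2-2\alpha})$ because $|2-2\alpha|<1$. For a small
$\eta$, independent of $h$ and $d$, both the new measure and $G+G_1$ are
positive. We thus have a Gaussian process with stationary increments and
decreasing $C$.

Its mean residual sum is $R+R_1$, because the two sequences solve the same
recurrence (\ref{e.inv}) and agree for $n\le5$. Since
$R_1=O(\eta\epsilon d^{2\alpha+1})$, the hypotheses of (iv) hold for small
$\eta$ and large $d$. Yet Eq.~(\ref{e.G1}) shows that $C(d)-C(2d)$ has
changed by
\begin{equation*}
\sum_{t>d}G_1(t)=-\frac\eta4\,h\,d^{2\alpha-2}\big[\psi^{(4)}(0)+O(h)\big].
\end{equation*}
This relative change is of order $\epsilon^{1/5}$, which completes the
proof.

The main consequence of this work is that short-range correlations, although
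they bias the DFA exponent, can be removed exactly from the fluctuation
function. For linear detrending, all correlations that end below the fitting
range affect $F^2$ within it through just five coefficients, and
Eqs.~(\ref{e.inv}) and (\ref{e.six}) eliminate them. Result (iv) marks the
limit of the method. In the worst case, halving the uncertainty in the decay
per octave takes a fluctuation function 32 times more accurate. The weighted
averages in (ii) have errors linear in $\epsilon$ and are the safer
quantities to report.

Our results also bear on the comparison of protocols and patient groups.
Reference~\cite{Amaral} needed to show that constant routine changes the
time organization of activity as well as its amplitude. Different slopes
alone do not settle this, since a weaker signal over a fixed floor of white
noise also has a smaller slope. Suppose that one condition differs from
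another only by a gain $g$ and by independent noise whose correlations
vanish from lag 18 on. Then $\Lambda$ is multiplied by the same factor $g^2$
for every choice of six box sizes between 16 and 200. Two exact power laws
with different exponents above $\frac12$ cannot be related in this way
\cite{note-gain}. For measured curves, the ratio of two values of $\Lambda$
is an index of time organization that is unaffected by such gain and noise.
Whether it separates patients from controls better than $\alpha$ does
remains to be tested on data.

\begin{thebibliography}{99}

\bibitem{Amaral} L. A. N. Amaral, D. J. B. Soares, L. R. da Silva,
L. S. Lucena, M. Saito, H. Kumano, N. Aoyagi, and Y. Yamamoto,
arXiv:cond-mat/0210028 (2002).

\bibitem{Peng} C.-K. Peng {\it et al.}, Phys. Rev. E {\bf 49}, 1685 (1994);
Chaos {\bf 5}, 82 (1995).

\bibitem{Hu} K. Hu {\it et al.}, Physica A {\bf 337}, 307 (2004);
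Proc. Natl. Acad. Sci. USA {\bf 106}, 2490 (2009).

\bibitem{Heneghan} C. Heneghan and G. McDarby, Phys. Rev. E {\bf 62}, 6103
(2000).

\bibitem{Kiyono} K. Kiyono, Phys. Rev. E {\bf 92}, 042925 (2015).

\bibitem{Holl} M. H\"oll and H. Kantz, Eur. Phys. J. B {\bf 88}, 327 (2015);
M. H\"oll, K. Kiyono, and H. Kantz, Phys. Rev. E {\bf 99}, 033305 (2019).

\bibitem{Lovsletten} O. L{\o}vsletten, Phys. Rev. E {\bf 96}, 012141 (2017).

\bibitem{Taqqu} M. S. Taqqu, V. Teverovsky, and W. Willinger, Fractals
{\bf 3}, 785 (1995).

\bibitem{Maraun} D. Maraun, H. W. Rust, and J. Timmer, Nonlin. Processes
Geophys. {\bf 11}, 495 (2004).

\bibitem{Terrier} P. Terrier, arXiv:2604.24365 (2026).

\bibitem{DU} G. Deligiannidis and S. Utev, Ann. Probab. {\bf 41}, 3606
(2013). Result (iii) is the detrended counterpart of their Theorem 1.1 for
pure powers.

\bibitem{note-earlier} The relations of Refs.~\cite{Holl,Lovsletten} are
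triangular, so one could solve them step by step from the smallest box
upward. What Eq.~(\ref{e.inv}) adds is a closed form that does not need the
smaller boxes. In the continuum, linear DFA is the $\Delta_3$ statistic of
F. J. Dyson and M. L. Mehta [J. Math. Phys. {\bf 4}, 701 (1963)], whose
forward relation to the number variance is due to A. Pandey [Ann. Phys.
(N.Y.) {\bf 119}, 170 (1979)]. Invertibility is not automatic for statistics
of this kind: the Allan variance does not determine the spectrum
[C. A. Greenhall, IEEE Trans. Instrum. Meas. {\bf 47}, 623 (1998)].

\bibitem{note-record} The usual average over boxes is an unbiased estimate
of $R$, so the linear formulas (\ref{e.inv}) and (\ref{e.six}) give unbiased
estimates too. They also hold exactly for any single record that is closed
into a ring, with averages taken over all cyclic shifts, because a uniformly
random shift makes the record stationary.

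\bibitem{Szego} G. Szeg\H{o}, {\it Orthogonal Polynomials}, 4th ed. (AMS,
Providence, 1975), Sec.~2.8.

\bibitem{note-Clausen} With $(a)_j$ the rising factorial, we use the
classical identities
\[
C_N^{(a)}(\cos\theta)=\sum_{j=0}^N\frac{(a)_j(a)_{N-j}}{j!\,(N-j)!}\,
e^{i(N-2j)\theta},
\]
$C_N^{(a)}(1)=(2a)_N/N!$, and
\[
\left[\frac{C_N^{(a)}(\cos\theta)}{C_N^{(a)}(1)}\right]^2
={}_3F_2\!\left(\begin{matrix}-N,\ N+2a,\ a\\ 2a,\ a+\frac12\end{matrix};
\sin^2\theta\right).
\]
See G. E. Andrews, R. Askey, and R. Roy, {\it Special Functions\/}
(Cambridge University Press, 1999).

\bibitem{note-data} Reference~\cite{Amaral} describes residuals from a
linear fit, so we take $k=1$, and we treat its group averages as exponents
of the root-mean-square fluctuation function. It tabulates neither $A$ nor
the deviations from the fitted lines. Our statements about activity are
therefore conditional on the accuracy of the reported scaling.

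\bibitem{Polya} G. P\'olya, Trans. Am. Math. Soc. {\bf 24}, 312 (1922).

\bibitem{note-Kiyono} The first term of Eq.~(\ref{e.K}) is
$(w/2)^{2k+2}/\{(2k+3)[(2k+1)!!]^2\}$. This is the low-frequency response
that was verified for $k\le7$, and conjectured for all $k$, in Eq.~(28) of
Ref.~\cite{Kiyono}.

\bibitem{note-Wiener} N. Wiener, Ann. Math. {\bf 33}, 1 (1932). Let $M$ be
the class of continuous functions $J$ with
$\sum_j\max_{[j,j+1]}|J|<\infty$, and let $\sigma$ have uniformly bounded
mass on unit intervals. If $(J*\sigma)(\xi)\to a\int J$ as $\xi\to\infty$
for one $J\in M$ whose Fourier transform has no real zero, then the same
holds for every $J\in M$.

\bibitem{note-monotone} Since $C\to0$, the spectral measure of $x$ has no
atom at zero and equals $v^{-2k}\mu$. Integration by parts in
(\ref{e.taub}) shows that its mass on $[0,\omega]$ is
$\simeq A\omega^{2-2\alpha}/[(2-2\alpha)I(\alpha)]$. Let $V(n)$ be the
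variance of $x_1+\dots+x_n$. By Theorem 1.1 of Ref.~\cite{DU},
$V(n)\simeq V_0n^{2\alpha}$ if and only if that mass is
$\simeq V_0\Gamma(1+2\alpha)\sin(\pi\alpha)\,\omega^{2-2\alpha}/[\pi(2-2\alpha)]$.
Hence $V_0=2(2\alpha+1)A/m_k(\alpha)$. Both $\delta V$ and $\delta^2V=2C$
are monotone, so the asymptotic relation may be differenced twice, which
gives Eq.~(\ref{e.Casym}). This last step is the monotone density theorem;
see N. H. Bingham, C. M. Goldie, and J. L. Teugels, {\it Regular
Variation\/} (Cambridge University Press, 1987), Theorem 1.7.2.

\bibitem{Hosking} J. R. M. Hosking, Biometrika {\bf 68}, 165 (1981).

\bibitem{note-integral} For $\nu>0$,
\[
\int_0^\pi(2\sin\theta)^{\nu-1}\sin a\theta\,d\theta
=\frac{\pi\,\Gamma(\nu)\sin(\pi a/2)}
{\Gamma(\frac{\nu+1+a}2)\,\Gamma(\frac{\nu+1-a}2)}
\]
[I. S. Gradshteyn and I. M. Ryzhik, {\it Table of Integrals, Series, and
Products}, 3.631]. Take $\nu=3-2\alpha$ and $a=2t$, and use the symmetry of
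the integrand about $\pi/2$ and the reflection formula for $\Gamma$.

\bibitem{note-gain} Otherwise
$(n^4-n^2)(A'n^{2\alpha'}-g^2An^{2\alpha})$, with $g\ne0$, would agree with
a polynomial of degree at most five at 185 integers. The difference is a sum
of at most ten real powers of $n$. Its highest power exceeds five and does
not cancel. By Descartes' rule it has at most nine positive zeros.

\end{thebibliography}
\end{document}
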